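\documentclass[12pt,reqno]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\lift}[1]{\widetilde{#1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Homeo}{Homeo}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\title{Taut foliations and L-space knots of tunnel number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surgery on an L-space knot of genus $g$ is an L-space exactly at the slopes $s\geq 2g-1$, and the L-space conjecture predicts a taut foliation at every other slope. We prove this for all hyperbolic L-space knots of tunnel number one. The class contains knots which are not positive braids, and the result settles the last open L-space knot in the SnapPy census. The foliations come from the L-space hypothesis itself, with no diagram of the knot. We turn the action of the knot group on the circle at infinity of the fiber into a foliation of boundary slope $2g-1$. Heegaard Floer homology determines its Euler class, and this forces it to share a transverse flow with the fibration.
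\end{abstract}

\section{Introduction}
The hardest direction of the L-space conjecture \cite{BGW,Juh} asks us to produce a taut foliation from information about Floer homology. Its most studied test case is surgery on an \emph{L-space knot}, by which we mean a nontrivial knot $K\subset S^3$ with a positive L-space surgery. Such a knot is fibered \cite{Ghi,Ni}. If it has genus $g$, then $S^3_s(K)$ is an L-space if and only if $s\geq 2g-1$ \cite{OS11}.

\begin{question}\label{q:main}
If $K$ is an L-space knot, does $S^3_s(K)$ admit a taut foliation for every rational $s<2g-1$?
\end{question}

It is natural to look for these foliations transverse to a suspension flow of the fibration. Zung \cite{Zun} showed that, for the pseudo-Anosov suspension, this method runs into a Milnor--Wood type obstruction. He also pointed out that he had not excluded any slope below $2g-1$. So one would like a reason for the transverse foliations to reach the bound predicted by Floer homology. We give one.

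\begin{mainthm}\label{thm:main}
Let $K$ be a hyperbolic L-space knot of tunnel number one and genus $g$. Then $S^3_s(K)$ admits a cooriented taut foliation if and only if $s<2g-1$, that is, if and only if it is not an L-space. For $0\leq s<2g-1$, the foliations may all be chosen transverse to one suspension flow on the knot exterior.
\end{mainthm}

The Floer theoretic input is a rigidity statement which holds for every L-space knot. Write $X$ for the knot exterior, $\Sigma$ for the fiber, and $m(\F)$ for the relative Euler class of a foliation $\F$ evaluated on $\Sigma$.

\begin{mainthm}\label{thm:rigid}
Let $K$ be any L-space knot. Let $\F$ be a cooriented taut foliation of $X$ whose boundary foliation is positively transverse to the meridians and has a closed leaf of slope $2g-1$. Then $m(\F)=\chi(\Sigma)$.
\end{mainthm}

We do not answer Question \ref{q:main} in general. We need tunnel number one both to construct a foliation of slope $2g-1$ and to pass from its Euler class to a transverse flow.

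\subsection{Earlier work}
Roberts \cite{Rob} constructed taut foliations for $s<1$. Krishna \cite{Kri} and Zhao \cite{Zha} obtained larger intervals for special families. The best result to date is due to Nie \cite{Nie}, who reached $2g-1$ for all positive braids, and hence for all $(1,1)$ L-space knots. The latter include the non-hyperbolic L-space knots of tunnel number one \cite{MS}.

Nie's branched surface is built from a positive braid diagram, and not every L-space knot has one \cite{BK,Him}. Theorem \ref{thm:main} applies to the whole infinite family found by Baker and Kegel \cite{BK}. Their first knot, $o9\_30634$, is the only one of the 632 L-space knots in the SnapPy census which is not a positive braid. Question \ref{q:main} therefore has a positive answer throughout the census. By Li's theorem \cite{Li}, the only implication of the L-space conjecture not settled by Theorem \ref{thm:main} for these surgeries is that the non-L-spaces have left-orderable fundamental group.

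Several ingredients of the proof are borrowed. Building a foliation from an order and a genus two Heegaard diagram is an idea of S.~Rasmussen and of Li \cite{Li}. Lifts of the circle action of a fibered knot group are used by Boyer, Gordon and Hu to construct left orders \cite{BH,BGH}. Ghiggini \cite{Ghi} introduced the technique of restricting Euler classes of taut foliations by the rank of Floer homology. The final interpolation between two slopes is a theorem of Massoni and Zung \cite{MZ}.

\subsection{Comparison with torus knots}
For a torus knot, the extreme slope $2g-1$ is attained by a foliation transverse to the Seifert fibration. Its holonomy is a lift to $\R$ of the Fuchsian action of the base orbifold group. One can also describe this as the action of the knot group on the circle at infinity of $\lift\Sigma$.

The second description makes sense for any fibered knot, and it still has boundary slope $2g-1$. What is lost is compatibility with a suspension flow. For a one-relator group we construct a foliation from the action anyway. It is transverse to a flow determined by the corner of the relator that the action places highest. Theorem \ref{thm:rigid} then shows that, in a suitable presentation, the fibration selects the same corner.

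\subsection{Organization}
Section \ref{sec:prelim} collects conventions and quoted results. We prove Theorem \ref{thm:rigid} in Section \ref{sec:euler}. Section \ref{sec:peaks} constructs flows and foliations from a one-relator presentation, and Section \ref{sec:common} proves Theorem \ref{thm:main}. Section \ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}
Let $G=\pi_1(X)$, with meridian $\mu$ and longitude $\lambda$. The slope $p/q$ is the class $p\mu+q\lambda$. Let $\lk\colon G\to\Z$ be the abelianization, with $\lk(\mu)=1$. Put
\[ \sigma=(2g-1)\mu+\lambda. \]

\subsection{Foliations and flows}
Foliations are cooriented and transverse to the boundary, and have smooth leaves and continuous tangent planes. A foliation is \emph{taut} if every leaf meets a closed transversal, which is automatic for noncompact leaves. Topological foliations can be isotoped to have this regularity, and the various notions of tautness agree up to isotopy \cite{Cal,CKR}.

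Let $\Phi$ be a nonsingular vector field tangent to $\partial X$. The outward normal trivializes $\Phi^\perp$ along $\partial X$. Let $e(\Phi)\in H_1(X)$ be Poincar\'e dual to the relative Euler class, and set $m(\Phi)=\lk(e(\Phi))$. If $\Phi$ is positively transverse to a compact cooriented properly embedded surface $S$, then
\begin{equation}\label{eq:chi}
e(\Phi)\cdot S=\chi(S).
\end{equation}
We define $e(\F)$ and $m(\F)$ using any such field positively transverse to $\F$. The same definition of $e$ applies in other manifolds.

The following is the one-cusped case of the box-convexity and Dehn filling theorems stated in the introduction of \cite{MZ}.

\begin{thm}[Massoni--Zung]\label{thm:MZ}
Let $\Phi$ be a smooth nonsingular nonwandering flow on $X$ whose orbits on $\partial X$ are meridians. Suppose that foliations of boundary slopes $s_0<s_1$ are positively transverse to $\Phi$. Then for every rational $s\in(s_0,s_1)$, some foliation positively transverse to $\Phi$ meets $\partial X$ in circles of slope $s$.
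\end{thm}

\subsection{Floer homology}
We take coefficients in $\Z/2$ and use three facts.
\begin{enumerate}
\item[(F1)] If a rational homology sphere $Y$ has a taut foliation with Spin$^c$ structure $\mathfrak s$, then $\dim\HF(Y,\mathfrak s)>1$. This is what the proof of \cite[Theorem 1.4]{OS04a} shows. See \cite{Bow,KR} for foliations of our regularity.
\item[(F2)] For an L-space knot of genus $g$ and coprime $p,q>0$, we have $\dim\HF(S^3_{p/q}(K))=p+2\max(0,(2g-1)q-p)$ \cite{OS11}.
\item[(F3)] The cable of an L-space knot with winding number $2$ and cabling slope $b/2\geq 2g-1$ is an L-space knot \cite{Hed}.
\end{enumerate}

\subsection{Actions on the line}
By an \emph{action of slope $s$} we mean a homomorphism $\rho\colon G\to\Homeo_+(\R)$ which commutes with $x\mapsto x+1$, and whose translation number $\tau$ satisfies $\tau(\mu)=1$ and $\tau(\lambda)=-s$. Recall that $\tau$ is a homomorphism on the peripheral subgroup. Translation by $\lk$ is an action of slope $0$.

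\begin{lem}\label{lem:nielsen}
If $K$ is hyperbolic and fibered, there is an action of slope $2g-1$ for which some point $x\in\R$ has trivial stabilizer.
\end{lem}
\begin{proof}
Give $\Int\Sigma$ a hyperbolic metric of finite area. Conjugation on $\pi_1(\Sigma)$ induces an action of $G$ on the circle at infinity, in which the peripheral subgroup fixes a cusp. Since $H^2(G;\Z)=0$, this action lifts to $\R$. In any lift $\tau(\lambda)=\pm\chi(\Sigma)$, because the action of $\pi_1(\Sigma)$ is Fuchsian. Orient the circle so that $\tau(\lambda)=1-2g$. The number $\tau(\mu)$ is an integer, so we can make it $1$ by twisting the lift by a multiple of $\lk$.

By the Baire theorem, it remains to see that no $\gamma\neq1$ fixes an arc $J$ of the circle pointwise. Such a $\gamma$ would commute with every hyperbolic element of $\pi_1(\Sigma)$ whose endpoints lie in $\Int J$. If $\alpha$ is one of these and $\beta\in\pi_1(\Sigma)$ is arbitrary, then $\alpha^n\beta\alpha^n$ is another for large $n$. So $\gamma$ would centralize $\pi_1(\Sigma)$. This is impossible in a hyperbolic knot group.
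\end{proof}

\section{The Euler class at slope $2g-1$}\label{sec:euler}
We extend the foliation over a closed manifold which is as close to being an L-space as possible.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
\emph{The boundary holonomy.} The peripheral subgroup acts on the leaf space $\R$ of the lifted boundary foliation. The meridian moves every point up, and $\sigma$ has a fixed point. Hence $\kappa=2\sigma+\mu$ moves every point up. The boundary foliation is the suspension of the homeomorphism $h$ induced by $\sigma$ on the circle $\R/\kappa$.

We may assume that $h$ moves some points forward and some backward. To arrange this, let $L$ be a leaf containing a closed boundary leaf. That curve is nontrivial in the free group $\pi_1(L)$. Let $\pi_1(L)$ act on an interval by placing a faithful action next to its mirror image. Thicken $L$ and insert the corresponding foliated $I$-bundle. This preserves the hypotheses and $m(\F)$.

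\emph{The closed manifold.} Let $K'$ be the cable of $K$ with cabling slope $\kappa=(4g-1)\mu+2\lambda$. It has genus $4g-1$ and is an L-space knot by (F3). Put
\[ p=16g-7,\qquad Y=S^3_{p/2}(K'). \]
By (F2), $\dim\HF(Y)=p+2$. Each of the $p$ Spin$^c$ structures has Euler characteristic $1$, so exactly one has dimension greater than $1$. By conjugation symmetry that one is self-conjugate. So (F1) implies that \emph{every taut foliation of $Y$ has Euler class zero}.

The slope $p/2$ has distance $3$ from the slope $8g-2$ of the cabling annulus. Thus $Y=X\cup Z$, where $Z$ is Seifert fibered over a disk with cone points of orders $2$ and $3$, with fiber $\kappa$ \cite{Gor}. So $Z$ is a trefoil exterior. Its longitude is $p\mu+8\lambda=8\sigma+\mu$. Its meridian is the unique slope at distance one from both the fiber and the longitude, and this is $\sigma$. In particular, $\mu$ generates $H_1(Y)=\Z/p$.

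\emph{Extending the foliation.} The group $\pi_1(Z)/\langle\kappa\rangle=PSL_2(\Z)$ acts on $\R P^1$. This action lifts to an action of $\pi_1(Z)$ on $\R$ in which $\sigma$ has fixed points and $\kappa$ is a unit translation. Orient $\R$ so that $\kappa$ moves points up. On the circle, $\sigma$ is a parabolic which generates the stabilizer of its fixed point.

Choose a component $I$ of the complement of the fixed set of $h$ on which $h$ moves points in the same direction as this parabolic. Blow up the orbit of the parabolic fixed point, inserting at that point the arc $(\R/\kappa)\setminus I$, with $\sigma$ acting on it by $h$. Now $\sigma$ acts on the circle by a conjugate of $h$. The lifted action defines a foliation $\F_Z$ of $Z$ positively transverse to the Seifert fibers \cite{EHN}, whose boundary foliation matches that of $\F$. The union is a taut foliation of $Y$, since every leaf meeting $Z$ crosses a Seifert fiber.

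\emph{Its Euler class.} Let $\Sigma_Z$ be the fiber surface of the trefoil, positively transverse to the Seifert fibers. Then $\kappa\cdot\Sigma_Z=6$. In $H_1(Z)$ we have $\kappa=-6\sigma$, so $\sigma\cdot\Sigma_Z=-1$. By \eqref{eq:chi}, $e(\F_Z)=\sigma$. Therefore
\[ 0=e(\F)+e(\F_Z)=\bigl(m(\F)+2g-1\bigr)\mu\quad\text{in }H_1(Y). \]
Thurston's inequality \cite{Thu}, applied to the double of $\F$, gives $|m(\F)|\leq2g-1$. (For our regularity it follows from \cite{Bow,KR} and Eliashberg's inequality for tight contact structures.) Since $4g-2<p$, we conclude that $m(\F)=1-2g$.
\end{proof}

\section{From peaks of the relator to foliations}\label{sec:peaks}
From now on $K$ has tunnel number one. So $X$ is obtained from a genus two handlebody $H$ by attaching a 2-handle.

\begin{lem}\label{lem:basis}
Every basis $(a,b)$ of $\pi_1(H)$ is dual, up to conjugation, to a pair of meridian disks with respect to which the attaching curve spells a cyclically reduced word.
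\end{lem}
\begin{proof}
Cutting $\partial H$ along a pair of meridian disks gives a sphere with four holes $a^\pm,b^\pm$, and cuts the curve into arcs. The word is cyclically reduced exactly when no arc has both ends on one hole. This holds for a pair meeting the curve minimally, since otherwise we could isotope or surger a disk along the arc.

We claim that the property survives some band sum joining $a^+$ to $b^+$. The holes $a^\pm$ carry equally many endpoints, and so do $b^\pm$. It follows that there are as many arcs from $a^+$ to $b^+$ as from $a^-$ to $b^-$. If there are some, then $a^-$ and $b^-$ lie in the same complementary region of the arcs from $a^+$ to $b^+$. Those arcs are therefore parallel, and we take a band containing all of them. If there are none, then no cycle of arcs separates $a^+$ from $b^+$, and we take a band disjoint from all the arcs.

In either case the new disk cuts the sphere into two pairs of pants, in which every piece of an arc joins different cuffs. Discarding either old disk glues the pants along one cuff, and no arc then returns to the hole it left. This proves the claim.

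Together with relabelings, these moves realize every change of basis of $H_1(H)$. By Nielsen's theorem, a basis of the free group of rank two is determined up to conjugation by its image in $H_1(H)$.
\end{proof}

Fix such a basis, so that $G=\langle a,b\mid r\rangle$ with $r$ cyclically reduced of length $\ell$. For $i\in\Z/\ell$, let $w_i\in G$ be the product of the first $i$ letters of $r$. These are the corners of a 2-cell of the Cayley complex. They are distinct elements of $G$, by a theorem of Weinbaum \cite{Wei}. Put
\[ h_i=\lk(w_{i-1})+\lk(w_{i+1}). \]

Call a corner \emph{mixed} if it lies between an $a$-edge and a $b$-edge. We say that an action $\rho$ with a base point $x$ \emph{peaks at $j$} if
\[ \rho(w_j)x>\rho(w_i)x\quad\text{for all }i\neq j. \]
A peak is always mixed. Otherwise two equal letters would meet there, and the values at $w_{j-1},w_j,w_{j+1}$ would be monotone.

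Choose coordinates $(y,z,u)$ on a collar of $\partial X$, so that the $y$-circles are longitudes, the $z$-circles are meridians, and $\partial X=\{u=1\}$.

\begin{lem}\label{lem:flow}
For each mixed corner $j$ there are a smooth nonsingular flow $\Phi_j$ on $X$ and a compact connected transverse surface $D$ with the following properties.
\begin{enumerate}
\item On a collar $U$ of $\partial X$, disjoint from $D$, the flow is generated by $\partial_z+(1-u)\partial_u$.
\item Every sufficiently long orbit segment meets $\Int D$ or $\Int U$. The backward orbit of every point of $\Int X$ meets $\Int D$.
\item The surface $D$ lifts to $\lift X$, and its lifts can be labeled equivariantly as $D_\gamma$, $\gamma\in G$, so that the following holds. If $(\rho,x)$ peaks at $j$ and an orbit meets $D_\gamma$ and later $D_{\gamma'}$, then $\rho(\gamma)x<\rho(\gamma')x$.
\end{enumerate}
Moreover, $m(\Phi_j)-m(\Phi_k)=\pm(h_j-h_k)$ for any two mixed corners.
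\end{lem}
\begin{proof}
Let $v$ be a vector field which has the form (1) on $U$, and which elsewhere is a Morse--Smale gradient for our handle decomposition. It has zeros $p_0,p_a,p_b,p_r$ of indices $0,1,1,2$. Their lifts correspond to the vertices, edges and faces of the Cayley complex.

The trajectories from $p_0$ to $p_r$ form one open interval for each corner. Those of the corner $j$ have as closure an embedded square $Q$, whose vertices are the four zeros. The possibly broken trajectories between zeros which are not contained in $Q$ form a compact set. So $Q$ is an isolated invariant set. Choose an isolating block $N$ for $Q$ \cite{CE}, disjoint from $U$ and small enough to lift to $\lift X$. Label each lift of $Q$ and of $N$ by the vertex $\gamma$ that it contains.

Suppose that $(\rho,x)$ peaks at $j$. Give each lifted zero the value $\rho(\gamma)x$ of the square containing it. The value of an edge is then that of its higher endpoint, and the value of a face is that of its highest corner. Consequently the value strictly increases along every trajectory between zeros which does not lie in a lift of $Q$.

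Let $C'\subset\Int N$ be a very small neighborhood of $Q$. By compactness of broken trajectories, any orbit segment of $v$ which starts and ends in $C'$ and leaves $N$ follows a broken trajectory not contained in $Q$. So the value strictly increases along the lift of such a segment.

Choose a compact connected neighborhood $C\subset\Int C'$ of $Q$. Cancel $p_0$ with $p_a$, and $p_b$ with $p_r$, along two opposite sides of $Q$. We use the local modification of \cite[Theorem 5.4]{Mil}, supported in thin neighborhoods of these sides inside $C$. The result is $\Phi_j$.

No orbit of $\Phi_j$ is trapped in $N$. Indeed, every orbit leaves each of the two neighborhoods. While it stays in $N$, it cannot return to the same neighborhood or pass from the second to the first, because $Q$ contains no trajectory of $v$ that would account for this in the limit. Hence the flow on $\Int N$ is a product, and has a smooth cross-section. Let $D$ be a compact connected subsurface of this section which contains the shadow of $C$ in its interior and lies in the shadow of $C'$.

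Outside $C\cup U$ the Morse function increases at a definite rate, and interior orbits leave $U$ in backward time. This gives (2). Between consecutive visits to $D$, an orbit contains a segment of $v$ from $C'$ to $C'$ which leaves $N$. This gives (3).

Finally, $\Phi_j$ and $\Phi_k$ are obtained from the same field by canceling zeros along arcs. Orient these arcs from even index to odd index. The Euler classes differ, up to sign, by twice the cycle formed by the difference of the two arc systems \cite{Tur}, \cite[Lemma 2.19]{OS04b}. To evaluate $\lk$ on this cycle, give the vertex $\gamma$ height $\lk(\gamma)$, give an edge the average height of its endpoints, and give our chosen face height $0$. The two arcs for $j$ have total rise
\[ \frac{\lk(w_{j-1})+\lk(w_j)}2+\frac{\lk(w_j)+\lk(w_{j+1})}2-\lk(w_j)=\frac{h_j}{2}. \]
The last assertion follows.
\end{proof}

Properties (1)--(3) persist if we shrink $D$ and $U$ slightly. We next record how to fill in a function which increases along a flow.

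\begin{lem}\label{lem:extend}
Let $\Phi$ be a smooth nonsingular flow on $X$, tangent to $\partial X$. Let $A$ be a closed set containing a neighborhood of $\partial X$, such that every sufficiently long orbit segment meets $\Int A$. Let $f\colon\lift A\to\R$ be continuous and $\rho$-equivariant, with $f(p)<f(q)$ whenever $p,q\in\lift A$ and $q$ follows $p$ on an orbit. Assume that the level sets of $f$ define a foliation of $\Int A$ transverse to $\Phi$.

Then there is an equivariant function on $\lift X$, equal to $f$ over any given compact subset of $\Int A$, whose level sets define a foliation of $X$ positively transverse to $\Phi$. If $\rho$ acts by translations, and $f$ is smooth with $\Phi f>0$, then the new function can be chosen smooth.
\end{lem}
\begin{proof}
Cover $X\setminus\Int A$ by finitely many compact embedded flow boxes with tops and bottoms in $\Int A$. We extend $f$ over one box at a time, working in a lift.

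A box is a compact ordered space under the flow. So $f$ has a continuous nondecreasing extension, by Nachbin's theorem \cite{Nac}. Given two points on one flow line, we can first add them to the domain with suitable values, and thus find an extension which separates them. A countable convex combination of such extensions is strictly increasing. Since the top and bottom of the box lie in $A$, the monotonicity hypothesis holds for the enlarged domain. We end with a continuous equivariant $f$ which strictly increases along all orbits.

To smooth its level sets, let $\theta(p,t)$ be the time that the orbit of $p$ takes to reach the level $t$. We consider it on the set $|\theta|\leq\varepsilon$, which is compact modulo $G$. It is continuous, $G$-invariant and strictly increasing in $t$, and $\Phi\theta=-1$.

Mollify $\theta$ in the variable $p$, using convolution in flow boxes and a partition of unity on $X$, and leave it unchanged over the given compact set. The result $\theta'$ is smooth in $p$, with derivatives continuous in $(p,t)$. It is still strictly increasing in $t$. For a fine enough mollifier, $\theta'$ and $\Phi\theta'$ are uniformly close to $\theta$ and $-1$. The zero sets of $\theta'(\cdot,t)$ are the required level sets. For an action by translations we may convolve in $t$ as well.
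\end{proof}

\begin{prop}\label{prop:foliation}
Let $\rho$ be an action of slope $s$ such that $(\rho,x)$ peaks at $j$. Then there is an equivariant function $f\colon\lift X\to\R$ whose level sets define a taut foliation $\F$ positively transverse to $\Phi_j$, with boundary slope $s$. After shrinking $U$ and $D$ slightly, we have:
\begin{enumerate}
\item on $U$, the function $f$ is independent of $u$, and $\F$ is positively transverse to the meridians;
\item on a flow box $D\times[-\varepsilon,\varepsilon]$, the leaves are the surfaces $D\times\{t\}$.
\end{enumerate}
If $\rho$ is translation by $\lk$, we may take $f$ smooth. Then $\F$ is a fibration with fiber isotopic to $\Sigma$.
\end{prop}
\begin{proof}
We first define an equivariant function $f_\partial$ on a boundary plane. Use a coordinate $t$ on $\R$ in which $\rho(\mu)$ is the unit translation. For $0\leq y\leq1$, let the level $t$ be the graph
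\[ z=(1-\beta(y))\,t+\beta(y)\,\rho(\lambda)^{-1}(t), \]
where $\beta$ is a smooth step function from $0$ to $1$. Extend equivariantly. This foliation of $\partial X$ is transverse to the meridians and has slope $s$.

Return to the original coordinate on $\R$. On $\lift U$ set $f=f_\partial+n$, for an integer $n$. On $D_\gamma\times\{t\}$, for $|t|\leq\varepsilon$, set $f=\rho(\gamma)(x+t)$. Orbit segments between consecutive visits to these sets have bounded length, and no orbit leaves $U$ in forward time. So by Lemma \ref{lem:flow}(3), the hypotheses of Lemma \ref{lem:extend} hold when $\varepsilon$ is small and $n$ is large. That lemma gives $f$.

A leaf which meets $U$ crosses a meridian. To prove tautness, it is therefore enough to exclude closed leaves. A closed leaf $S$ separates $X$, so each orbit crosses it at most once. The backward orbit of a point of $S$ meets $D$, and $D$ lies in a single leaf. Hence $D$ lies strictly on the incoming side of $S$.

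Every orbit starting on $S$ then runs into $U$, and the flow defines a finite covering from $S$ to the inner boundary torus of $U$. So a conjugate of a nonzero power of $\mu$ preserves a level of $f$. This contradicts $\tau(\mu)=1$.
\end{proof}

\section{A common transverse flow}\label{sec:common}
Let $K$ be as in Theorem \ref{thm:main}. Fix the action $\rho$ and the point $x$ of Lemma \ref{lem:nielsen}. Call $\gamma\in G$ \emph{positive} if $\rho(\gamma)x>x$. For every $\gamma\neq1$, exactly one of $\gamma^{\pm1}$ is positive, and products of positive elements are positive.

\begin{prop}\label{prop:samepeak}
There is a basis of $\pi_1(H)$ for which $(\rho,x)$ and translation by $\lk$ peak at the same corner.
\end{prop}
\begin{proof}
Consider any basis with $\lk(a)=\lk(b)=1$. The kernel of $\lk$ is finitely generated. So by Brown's theorem \cite{Bro}, the cyclic sequence $\lk(w_i)$ attains its maximum and its minimum exactly once each. Let the maximum be $M=\lk(w_k)$. Translation by $\lk$ peaks at $k$. By Proposition \ref{prop:foliation} and \eqref{eq:chi}, we have $m(\Phi_k)=\chi(\Sigma)$.

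The $w_i$ are distinct and $x$ has trivial stabilizer, so $(\rho,x)$ peaks at some $j$. Proposition \ref{prop:foliation} gives a taut foliation transverse to $\Phi_j$. Its boundary has a closed leaf of slope $2g-1$, because $\tau(\sigma)=0$. Theorem \ref{thm:rigid} shows that $m(\Phi_j)=\chi(\Sigma)$ too. By Lemma \ref{lem:flow},
\begin{equation}\label{eq:key}
h_j=h_k=2M-2.
\end{equation}
If $a$ and $b$ are both positive, the neighbors of $w_j$ are $w_ja^{-1}$ and $w_jb^{-1}$. Then \eqref{eq:key} says that $\lk(w_j)=M$, so $j=k$.

It remains to find a basis of positive elements with $\lk=1$. Put $c=ab^{-1}$, which is nontrivial since $G$ is not cyclic. It suffices to find a positive element $a'$ of the form $ac^n$ or $bc^n$. Indeed, $(a',c)$ is then a basis, and so is $(a',a'c^{\pm1})$, where we choose the sign so that $c^{\pm1}$ is positive.

We may thus assume that neither $a$ nor $b$ is positive. The neighbors of $w_j$ are then $w_ja$ and $w_jb$, and \eqref{eq:key} gives $\lk(w_j)=M-2$. Walk along the relator from $w_j$, in each direction, until $\lk$ first equals $M$ or $M-3$.

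Suppose that one walk ends at a corner $w$ with $\lk(w)=M-3$. Before its last step it alternates between the levels $M-2$ and $M-1$. Since $r$ is cyclically reduced, $w=w_jc^nd^{-1}$ for some $n\in\Z$ and $d\in\{a,b\}$. As $j$ is the peak, $\rho(w)x<\rho(w_j)x$. So $a'=dc^{-n}$ is positive, as required.

Otherwise both walks end at $w_k$, and together they cover the relator. Then $M-2$ is the minimum, and it is attained only at $w_j$. So $r$ has length four, and the relation is $ab=ba$ or $a^2=b^2$. Neither gives $H_1(X)=\Z$.
\end{proof}

Fix this basis and the common peak $k$. Proposition \ref{prop:foliation} gives two foliations transverse to $\Phi_k$. One is a foliation $\F$ of slope $2g-1$, defined by a function $f$. The other is a smooth fibration $\F_0$, defined by a function $f_0$. The flow $\Phi_k$ is attracted to the boundary, so we must replace it before applying Theorem \ref{thm:MZ}.

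\begin{prop}\label{prop:volume}
After a small perturbation of $\F$ in the interior of $X$, there is a smooth volume-preserving flow positively transverse to both $\F$ and $\F_0$, whose orbits on $\partial X$ are meridians.
\end{prop}
\begin{proof}
For $p,q\in\Int X$, write $p\prec q$ if there is a smooth path from $p$ to $q$ positively transverse to both foliations. This relation is open and transitive. We will show that $p\prec p$ for every $p$. We use three facts.
\begin{enumerate}
\item[(i)] Any two points of $\Int U\cap\Int X$ are related. This set is connected, and each of its points lies on a meridian, which is a closed transversal to both foliations.
\item[(ii)] If $p\prec d$ for one $d\in\Int D$, then the same holds for every $d\in\Int D$. This is because $D$ is connected and the two foliations coincide near it.
\item[(iii)] After perturbing $\F$, some point of $\Int U$ precedes some point of $\Int D$.
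\end{enumerate}

To prove (iii), choose $t\in\R$ with trivial stabilizer. The smooth surface $L=f^{-1}(t)$ then injects into $X$. Fix a boundary plane $P$ of $\lift X$. The function $f_0$ tends to $+\infty$ and $-\infty$ at the two ends of the line $L\cap P$. So for a generic value $t_0$, the set $L\cap f_0^{-1}(t_0)$ is a properly embedded 1-manifold with an odd number of endpoints on $P$. Some component $\alpha$ has exactly one endpoint on $P$. The two foliations are transverse along $\alpha$, so it misses the lifts of $D$.

We claim that $\alpha$ contains a point whose forward orbit meets a lift of $\Int D$. If not, every point of $\alpha$ flows into $\lift U$ within bounded time. By connectedness, they all flow into the collar of $P$. Then $\alpha$ ends on no other boundary plane, so it is a proper ray within bounded distance of $P$. But on a bounded neighborhood of $P$, the map $(f,f_0)$ is proper. Indeed, the peripheral subgroup acts cocompactly there, and $\tau$ and $\lk$ are linearly independent on it. Since $(f,f_0)$ is constant on $\alpha$, this is a contradiction.

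Take a compact subarc of $\alpha$ in the interior, running from a point in the collar to a point given by the claim. It embeds in $X$. Near it, convolve the function $\theta$ from the proof of Lemma \ref{lem:extend} in the level variable, using a cutoff. This makes $\F$ smooth near the arc and changes its tangent planes arbitrarily little. Facts (i) and (ii) are unaffected.

The smooth foliations still intersect transversally along a nearby arc. We can use their transverse coordinates as coordinates normal to this arc, and tilt the arc so that both increase. Following the tilted arc and then the flow proves (iii).

Now let $p\in\Int X$. By Lemma \ref{lem:flow}(2), we have $d\prec p$ for some $d\in\Int D$, and $p$ precedes a point of $\Int D$ or of $\Int U$. By (i)--(iii), $p\prec d$. So $p$ lies on a closed curve positively transverse to both foliations. By general position the curve may be taken embedded.

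Fix a volume form which is a product on $U$. Each such curve has a tubular neighborhood supporting a divergence-free vector field which is nonzero along the curve, and positively transverse to both foliations wherever it is nonzero. Near the boundary, $\partial_z$ multiplied by a cutoff function of $u$ has the same properties. By compactness, a finite sum of these fields is the desired flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $s\geq2g-1$, then $S^3_s(K)$ is an L-space, so it has no taut foliation by (F1).

Let $\Phi$ be the flow of Proposition \ref{prop:volume}. It is nonwandering, and it is a suspension flow because it is transverse to $\F_0$. It has transverse foliations of slopes $0$ and $2g-1$. By Theorem \ref{thm:MZ}, every rational $s\in(0,2g-1)$ is the slope of a transverse foliation which meets $\partial X$ in circles. For $s=0$ we use $\F_0$. Capping off the circles with disks gives a taut foliation of $S^3_s(K)$.

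Finally, Roberts \cite{Rob} proved that a hyperbolic fibered knot has taut foliations either on all surgeries with $s<1$ or on all surgeries with $s>-1$. The second alternative is impossible for an L-space knot. This supplies the negative slopes.
\end{proof}

\section{Questions}\label{sec:questions}
\begin{question}
Can the tunnel number hypothesis be removed?
\end{question}
Lemma \ref{lem:nielsen} and Theorem \ref{thm:rigid} do not use it. With several relators, however, the highest corners need not form a canceling system of handles.

\begin{question}
Are the foliations of Theorem \ref{thm:main} transverse to the pseudo-Anosov suspension flow, and hence carried by its veering triangulation as in \cite{Zun}?
\end{question}

\begin{question}
Can one interpolate between translation by $\lk$ and the action of Lemma \ref{lem:nielsen} through actions on $\R$, so as to obtain left orders on the same surgeries?
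\end{question}

\end{document}
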